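\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\OC}{\mathsf{OC}}
\newcommand{\ROC}{\mathsf{ROC}}
\newcommand{\SN}{\mathsf{SN}}
\newcommand{\rhs}{\mathsf{rhs}}
\newcommand{\src}{\mathsf{src}}
\newcommand{\tgt}{\mathsf{tgt}}
\newcommand{\tiled}{\mathsf{tiled}}
\newcommand{\btiled}{\mathsf{btiled}}
\newcommand{\Lang}{\mathsf{Lang}}
\newcommand{\li}{{\lhd}}
\newcommand{\re}{{\rhd}}
\newcommand{\eps}{\epsilon}

\title{Overlap Closures through Fusion of Blocks:\\
Short Proofs for Sparse Tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparse tiling, due to Geser, Hofbauer and Waldmann, proves relative
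termination of string rewriting by means of a left-recursive
characterisation of overlap closures. Their proof of the characterisation
normalises composition trees with a rewrite system of 55 rules.
We replace it by a single induction.
The characterisation holds as stated when no rule has an empty right-hand
side. We show that it can fail otherwise, and prove an exact version for
all systems. We also give direct proofs of the termination theorems
on which the method rests.
\end{abstract}

\section{Introduction}

Many termination proofs for string rewriting have two stages.
The first restricts the start strings to a special language,
and the second exploits the shape of the strings in that language.
For standard termination, one can start from right-hand sides of forward
closures~\cite{Der81}. For relative termination, Geser, Hofbauer and
Waldmann~\cite{GHW20} start from right-hand sides of overlap
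closures~\cite{GKM83}. They approximate this language by a set of allowed
factors, called tiles, and pass to a rewrite system over the tiles.

By definition, overlap closures arise from overlapping closures with
closures. To compute the tiles, one wants to overlap closures with
\emph{rules} only. The new characterisation in
\cite[Theorem~A.3 and Corollary~8.8]{GHW20} says that this is enough,
provided that one rule may join two closures, and that left-hand sides are
taken up to backward rewriting. The proof given there, the only one we know
of, records the construction of a closure in a composition tree.
It introduces 55 rewrite rules on such trees, proves their termination by
two interpretations, and checks by a case analysis that normalisation loses
no closure.

We prove the characterisation by induction on the definition of overlap
closures (Section~\ref{sec:fusion}). We write a string as a row of letters
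and blocks, each block being a left-recursive closure. A rewrite step fuses
the blocks that it meets into one block. This property passes from rules to
all closures, and the theorem is its special case for a row without blocks.
No trees are needed, and no steps are reordered.

The characterisation needs a hypothesis that is not stated in~\cite{GHW20}:
it can fail if some rule has an empty right-hand side.
Section~\ref{sec:erase} gives a counterexample, and an identity for
\emph{all} systems that becomes the original one when there is no such rule.
Empty left-hand sides are allowed throughout.

The application to termination is not affected. We derive the criterion for
relative termination \cite[Theorem~8.7]{GHW20} from the same fusion
argument, for all systems (Section~\ref{sec:rel}). We also prove the tiling
theorem \cite[Theorems~5.11 and~5.13]{GHW20} directly on strings
(Section~\ref{sec:tiling}). One direction of that theorem requires that
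there are no useless tiles. Our proofs use no result from the literature.

Blocks are a way of recording the untouched positions of a derivation.
The description of overlap closures by touched positions is due to Geser
and Zantema~\cite[Lemma~3]{GZ99}, and derivations are split at untouched
positions in \cite[Proposition~8.5]{GHW20}. For forward closures, a
left-recursive description goes back to Hermann~\cite{Her94}.
Thiemann, Hofbauer, Le~Huitouze and Waldmann~\cite{THLW26} recently proved
the termination criterion for forward closures without reordering steps.
Section~\ref{sec:tiling} is the usual argument for semantic
labelling~\cite{Zan95,EVW10}, carried out in the shift automaton
of~\cite{GHW20}. Our contribution is the induction hypothesis of
Definition~\ref{def:fuse}, and the treatment of erasing rules.

\section{A Motivating Example}

Take the rules $a\to bc$, $d\to f$, $g\to hi$, $cfh\to j$, and the derivation
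\[
  adg \to bcdg \to bcfg \to bcfhi \to bji .
\]
We write $[s,t]$ for a factor $t$ that was produced from $s$.
The first three steps create three blocks:
\[
  a\,d\,g, \qquad [a,bc]\,d\,g, \qquad [a,bc]\,[d,f]\,g, \qquad
  [a,bc]\,[d,f]\,[g,hi].
\]
The last redex $cfh$ meets all three. The outer two stick out of it, and
the rule $cfh\to j$ joins them. The middle one lies inside the redex, so we
keep only its result $f$. We obtain the single block $[afg,bji]$.
Its left component is no longer $adg$, but it is reachable from $adg$.

In general, a redex may meet any number of blocks, but at most one sticks
out on each side. This leaves five cases: none sticks out, one does on the
left, one does on the right, the same one does on both sides, or two
different ones do. They are the five clauses of Definition~\ref{def:ocl}.

\section{Preliminaries}

A \emph{rewrite system} $R$ over an alphabet $\Sigma$ is a possibly infinite
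set of pairs $(\ell,r)$ of strings, its \emph{rules}, also written
$\ell\to r$. A \emph{step} is $p\ell q\to_R prq$. Either side of a rule may
be the empty string $\eps$. The system is \emph{non-erasing} if no
right-hand side is $\eps$. For a set $P$ of pairs, $\rhs(P)$ is the set of
second components. We drop $R$ from the notation when it is understood.

The next two definitions are \cite[Definitions~A.1 and~A.2]{GHW20}.

\begin{definition}\label{def:oc}
The set $\OC(R)$ of \emph{overlap closures} is generated by these clauses:
\begin{itemize}
\item[(C1)] take any rule of $R$;
\item[(C2)] from $(s,tx)$ and $(xu,v)$ with $t,x,u\ne\eps$, infer $(su,tv)$;
\item[(C2$'$)] from $(s,xt)$ and $(ux,v)$ with $t,x,u\ne\eps$, infer $(us,vt)$;
\item[(C3)] from $(s,tut')$ and $(u,v)$, infer $(s,tvt')$;
\item[(C3$'$)] from $(u,v)$ and $(svs',t)$, infer $(sus',t)$.
\end{itemize}
\end{definition}

\begin{definition}\label{def:ocl}
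The set $\OC'(R)$ of \emph{left-recursive closures} is generated by these
clauses:
\begin{itemize}
\item[(L1)] take any rule of $R$;
\item[(L2)] from $(s,tx)$ and a rule $xu\to v$ with $t,x,u\ne\eps$,
  infer $(su,tv)$;
\item[(L2$'$)] from $(s,xt)$ and a rule $ux\to v$ with $t,x,u\ne\eps$,
  infer $(us,vt)$;
\item[(L3)] from $(s,tut')$ and a rule $u\to v$, infer $(s,tvt')$;
\item[(L4)] from $(s,tx)$, $(u,yv)$ and a rule $xwy\to z$ with
  $t,x,y,v\ne\eps$, infer $(swu,tzv)$.
\end{itemize}
\end{definition}

We put $\ROC(R)=\rhs(\OC(R))$, $\ROC'(R)=\rhs(\OC'(R))$, and
\[
  \OC_N(R)=\{(s,t)\mid s\to_R^* s' \text{ and } (s',t)\in\OC'(R)
  \text{ for some } s'\}.
\]

\begin{lemma}\label{lem:easy}
For every $R$, we have $\OC'\subseteq\OC_N\subseteq\OC\subseteq{\to^+}$.
\end{lemma}
\begin{proof}
The first inclusion is trivial. The last holds since $\to^+$ is closed under
the clauses of Definition~\ref{def:oc}.
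For the middle one, we check that $\OC$ is closed under (L4).
From $(u,yv)$ and $(xwy,z)$, clause (C2$'$) gives $(xwu,zv)$.
Together with $(s,tx)$ this gives $(swu,tzv)$, by (C2) if $wu\ne\eps$ and by
(C3) if $wu=\eps$. The other L-clauses are instances of C-clauses, so
$\OC'\subseteq\OC$. Each step of $s\to^*s'$ is undone by (C3$'$).
\end{proof}

\section{Overlap Closures via Fusion of Blocks}\label{sec:fusion}

This section proves the characterisation.

\begin{theorem}\label{thm:main}
If $R$ is non-erasing, then $\OC(R)=\OC_N(R)$.
\end{theorem}

The three lemmas below hold for every $R$, erasing or not.

\subsection{Rows and Frames}

A \emph{block} is a pair $B=(s,t)\in\OC'$, with \emph{source} $\src(B)=s$ and
\emph{target} $\tgt(B)=t$. A letter is its own source and target.
An \emph{item} is a letter or a block, and a \emph{row} is a finite sequence
of items. We extend $\src$ and $\tgt$ to rows by concatenation.
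By Lemma~\ref{lem:easy}, $\src(W)\to^*\tgt(W)$ for every row $W$.
The \emph{length} of an item is the length of its target.
So an item of length at least $2$ is a block.

\begin{definition}
A row $W$ \emph{frames} the triple of strings $(p,\ell,q)$ if
$\tgt(W)=p\ell q$ and, unless $W$ is empty, its first item is longer
than $p$ and its last item is longer than $q$.
\end{definition}

\begin{lemma}\label{lem:frame}
If $\tgt(W)=p\ell q$, then we can write $W=UVU'$, $p=\tgt(U)\,p_0$ and
$q=q_0\,\tgt(U')$, where $V$ frames $(p_0,\ell,q_0)$.
\end{lemma}
\begin{proof}
Let $U$ be the longest prefix of $W$ with $|\tgt(U)|\le|p|$, and let $U'$ be
the longest suffix of the remaining row with $|\tgt(U')|\le|q|$.
\end{proof}

\subsection{Fusing Pairs}

The following property is our induction hypothesis.

\begin{definition}\label{def:fuse}
A pair of strings $(\ell,r)$ \emph{fuses} if, whenever a row $W$ frames
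$(p,\ell,q)$, there is a block $B$ with $\src(W)\to^*\src(B)$ and
$\tgt(B)=prq$.
\end{definition}

The row that consists of the letters of $\ell$ frames $(\eps,\ell,\eps)$.
Therefore
\begin{equation}\label{eq:fuse}
  \text{every fusing pair is in $\OC_N$.}
\end{equation}

\begin{lemma}\label{lem:rules}
Every rule of $R$ fuses.
\end{lemma}
\begin{proof}
Let $(\ell,r)\in R$, and let $W$ frame $(p,\ell,q)$.
If $p=q=\eps$, then $\src(W)\to^*\ell$, and we take $B=(\ell,r)$ by (L1).
So let $pq\ne\eps$. If $W$ is a single item, then its length is at least $2$.
Hence it is a block, and (L3) applies.

Otherwise $W=AMA'$ for items $A,A'$ and a row $M$. We have $\tgt(A)=px$ and
$\tgt(A')=yq$ with $x,y\ne\eps$, and $\ell=xwy$ for $w=\tgt(M)$.
If $p\ne\eps$ then $A$ is a block, and if $q\ne\eps$ then $A'$ is a block.
We take
\[
  B=\begin{cases}
    (\src(A)\,wy,\ pr) & \text{by (L2), if $p\ne\eps=q$,}\\
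    (xw\,\src(A'),\ rq) & \text{by (L2$'$), if $p=\eps\ne q$,}\\
    (\src(A)\,w\,\src(A'),\ prq) & \text{by (L4), if $p\ne\eps\ne q$.}
  \end{cases}
\]
In each case $\src(B)$ arises from $\src(W)$ by rewriting the sources of
some items to their targets.
\end{proof}

A fusing pair $(\ell,r)$ can be \emph{applied at} $(p,\ell,q)$ to any row $W$
with target $p\ell q$. We write $W=UVU'$ as in Lemma~\ref{lem:frame}, and
replace $V$ by a block $B$ with target $p_0rq_0$ as in
Definition~\ref{def:fuse}. The new row $W'=UBU'$ satisfies
$\src(W)\to^*\src(W')$ and $\tgt(W')=prq$.
If $U$ is empty, then $\tgt(B)$ begins with $pr$.
If $U'$ is empty, then $\tgt(B)$ ends with $rq$.

\begin{lemma}\label{lem:closed}
The set of fusing pairs is closed under \textup{(C2)}, \textup{(C2$'$)},
\textup{(C3)}, and under those instances of \textup{(C3$'$)} where
$sv\ne\eps\ne vs'$.
\end{lemma}
\begin{proof}
In each case we assume that both premises fuse.

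(C2). Let $W$ frame $(p,su,q)$, and apply $(s,tx)$ at $(p,s,uq)$ to obtain
$W'=UBU'$. The first item of $W$ exists, as $u\ne\eps$, and it is longer
than $p$. So $U$ is empty, and $\tgt(B)$ begins with $ptx$.
Thus the first item of $W'$ is longer than $pt$.
The last item of $W'$ is that of $W$, or it is $B$ and its target ends
with $uq$. Either way it is longer than $q$.
So $W'$ frames $(pt,xu,q)$, and the second premise $(xu,v)$ gives the
required block with target $ptvq$.

(C2$'$). This is the mirror image of (C2).

(C3). Let $W$ frame $(p,s,q)$. The first premise gives a block with target
$ptut'q$. We have $u\to^*v$ by \eqref{eq:fuse} and Lemma~\ref{lem:easy}.
So repeated use of (L3) gives a block with the same source and with target
$ptvt'q$.

(C3$'$). Let $W$ frame $(p,sus',q)$, and apply $(u,v)$ at $(ps,u,s'q)$ to
obtain $W'=UBU'$. The first item of $W'$ is that of $W$, or it is $B$ and its
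target begins with $psv$. Either way it is longer than $p$, as $sv\ne\eps$.
Likewise the last item is longer than $q$, as $vs'\ne\eps$.
So $W'$ frames $(p,svs',q)$, and the second premise $(svs',t)$ gives the
required block with target $ptq$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
As $R$ is non-erasing, the clauses of Definition~\ref{def:oc} produce only
pairs with a non-empty right-hand side. So $v\ne\eps$ in every use of
(C3$'$). By Lemmas~\ref{lem:rules} and~\ref{lem:closed}, every overlap
closure fuses, and \eqref{eq:fuse} gives $\OC\subseteq\OC_N$.
The converse is in Lemma~\ref{lem:easy}.
\end{proof}

For right-hand sides, we obtain the description that is used for computing
tiles.

\begin{corollary}\label{cor:roc}
For every $R$, the language $\ROC'(R)$ is the least $X\supseteq\rhs(R)$ with
the following properties, where $t,x,u\ne\eps$ in the first two, and
$t,x,y,v\ne\eps$ in the last:
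\begin{enumerate}
\item $tx\in X$ and $(xu,v)\in R$ imply $tv\in X$;
\item $xt\in X$ and $(ux,v)\in R$ imply $vt\in X$;
\item $tut'\in X$ and $(u,v)\in R$ imply $tvt'\in X$;
\item $tx\in X$, $yv\in X$ and $(xwy,z)\in R$ imply $tzv\in X$.
\end{enumerate}
If $R$ is non-erasing, then this language is $\ROC(R)$.
\end{corollary}
\begin{proof}
The clauses of Definition~\ref{def:ocl} put no condition on the sources of
the closures that they combine, and these sources do not enter the new
target. Erasing the sources gives the list above.
The last claim follows from Theorem~\ref{thm:main}, since
$\rhs(\OC_N)=\rhs(\OC')$.
\end{proof}

\section{Erasing Rules}\label{sec:erase}

In \cite{GHW20}, both $\OC=\OC_N$ and $\ROC=\ROC'$ are stated without a
hypothesis on $R$. In that generality they are false.

\begin{example}\label{ex:erase}
Let $R=\{a\to bc,\ c\to\eps,\ d\to f\}$.
From $(c,\eps)$ and $(d,f)$, clause (C3$'$) gives $(cd,f)$.
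From $(a,bc)$ and $(cd,f)$, clause (C2) gives $(ad,bf)$.
So $bf\in\ROC(R)$.
But (L2), (L2$'$) and (L4) need a rule whose left-hand side has at least two
letters. So $\ROC'(R)=\{bc,b,\eps,f\}$, and $(ad,bf)\notin\OC_N(R)$.
\end{example}

Here (C3$'$) attaches an erasable string to the end of a left-hand side.
We show that this is the only obstacle. Let
\[
  E=\{e\in\Sigma^*\mid e\to_R^*\eps\},\qquad
  \hat R=\{(e\ell e',r)\mid(\ell,r)\in R,\ e,e'\in E\}.
\]
If $R$ is non-erasing, then $E=\{\eps\}$ and $\hat R=R$.

\begin{theorem}\label{thm:erase}
For every $R$, we have $\OC(R)=\OC_N(\hat R)$, and hence
$\ROC(R)=\ROC'(\hat R)$.
\end{theorem}
\begin{proof}
We have $\hat R\subseteq\OC_N(R)\subseteq\OC(R)$. So
$\OC_N(\hat R)\subseteq\OC(\hat R)\subseteq\OC(R)$ by Lemma~\ref{lem:easy}.

For the converse, we take blocks and fusion with respect to $\hat R$.
By \eqref{eq:fuse}, it suffices to show by induction on $(s,t)\in\OC(R)$
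that $(ese',t)$ fuses for all $e,e'\in E$.
For (C1), this is Lemma~\ref{lem:rules}.
For (C2), (C2$'$) and (C3), we use Lemma~\ref{lem:closed} on the premises
\[
  (es,tx),\ (xue',v);\qquad (se',xt),\ (eux,v);\qquad (ese',tut'),\ (u,v),
\]
respectively. For (C3$'$) with $sv\ne\eps\ne vs'$, we use it on $(u,v)$ and
$(esvs'e',t)$. In the remaining case of (C3$'$), we have $v=\eps$, so
$u\in E$, and one of $s,s'$ is empty. Then $esus'e'$ equals $(eu)(svs')e'$
or $e(svs')(ue')$. Since $eu,ue'\in E$, the induction hypothesis for
$(svs',t)$ applies.
\end{proof}

\section{Relative Termination via Blocks}\label{sec:rel}

Given systems $R$ and $S$, we call an $(R\cup S)$-derivation \emph{bad} if it
applies rules of $R$ infinitely often. We write $\SN(R/S,L)$ if no bad
derivation starts in the language $L$, and $\SN(R/S)$ if there is none at
all. Standard termination is the case $S=\emptyset$.

The next theorem needs neither $\hat R$ nor a restriction on the rules.
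Since $\ROC'\subseteq\ROC$, it implies the same statement for $\ROC$, which
is \cite[Theorem~8.7]{GHW20}.

\begin{theorem}\label{thm:rel}
$\SN(R/S)$ holds if and only if $\SN(R/S,\ROC'(R\cup S))$ holds.
\end{theorem}
\begin{proof}
Let $w_0\to w_1\to\cdots$ be bad. We must find a bad derivation that starts
in $\ROC'(R\cup S)$. Taking blocks with respect to $R\cup S$, we construct
rows $W_i$ with target $w_i$. The row $W_0$ consists of the letters of $w_0$.
We get $W_{i+1}$ by applying the rule $\ell\to r$ of the next step to
$W_i=UVU'$, using Lemma~\ref{lem:rules}, with one exception.
If $V$ is empty, so that $\ell=\eps$, and a block is adjacent to $V$, then
we add $r$ to the target of that block by (L3).

Call a place between consecutive items, or at an end of the row,
\emph{bare} if no block is adjacent to it. No step creates a bare place.
The number of items grows only when a block is inserted at a bare place,
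and this uses up that place. So the number of items grows finitely often,
and hence is eventually constant.

From then on, each step rewrites the target of a single item, and the
resulting item is a block. At some position of the row, rules of $R$ are
applied infinitely often. The targets at this position form a bad
derivation, and after its first step they lie in $\ROC'(R\cup S)$.
\end{proof}

\section{Tiled Rewriting}\label{sec:tiling}

We recall the transformation from~\cite{GHW20}.
Fix $k\ge1$ and end markers $\li,\re\notin\Sigma$.
Let $\tiled(z)$ be the sequence of factors of length $k$ of the string $z$,
from left to right. For $w\in\Sigma^*$, let
$\btiled(w)=\tiled(\li^{k-1}w\re^{k-1})$.
A \emph{tile} is an element of such a sequence $\btiled(w)$.

\begin{definition}
For a set $T$ of tiles, let $\Lang(T)=\{w\in\Sigma^*\mid\btiled(w)\in T^*\}$.
The system $\btiled_T(R)$ over the alphabet $T$ consists of those rules
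\[
  \tiled(x\ell y)\to\tiled(xry),\qquad
  (\ell,r)\in R,\quad x\in\li^*\Sigma^*,\quad y\in\Sigma^*\re^*,\quad
  |x|=|y|=k-1,
\]
that have both sides in $T^*$. We call $T$ \emph{trim} if each of its tiles
occurs in $\btiled(w)$ for some $w\in\Lang(T)$.
\end{definition}

Deleting the tiles that do not occur in this way makes $T$ trim, and does not
change $\Lang(T)$.

\begin{theorem}\label{thm:tile}
Let $\Lang(T)$ be closed under $(R\cup S)$-steps. Then
$\SN(\btiled_T(R)/\btiled_T(S))$ implies $\SN(R/S,\Lang(T))$.
If $T$ is trim, then the converse holds as well.
\end{theorem}
\begin{proof}
If $P$ ends with $x$ and $Q$ begins with $y$, where $|x|=|y|=k-1$, then for
every string $m$,
\begin{equation}\label{eq:tile}
  \tiled(PmQ)=\tiled(P)\,\tiled(xmy)\,\tiled(Q).
\end{equation}
Use this with $P=\li^{k-1}p$, $Q=q\re^{k-1}$ and $m=\ell,r$.
It shows that $\btiled$ maps a step $p\ell q\to prq$ within $\Lang(T)$ to a
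step by a tiled version of the same rule. This proves the first claim.

For the converse, take a bad derivation of the tiled systems.
If $k=1$, it is itself a bad derivation in $\Lang(T)=T^*$. So let $k\ge2$.
We regard a tile of $T$ as an edge from its prefix to its suffix of length
$k-1$. Both sides of a tiled rule are then non-empty paths from $x$ to $y$.
Cut the start string of the derivation into maximal paths.
Each step takes place within one of these paths and keeps its endpoints,
so the cuts persist. Hence one of the paths starts a bad derivation.

As $T$ is trim, we can extend this path at both ends to a path $\tiled(z)$
from $\li^{k-1}$ to $\re^{k-1}$. It still starts a bad derivation.
Any two adjacent symbols of $z$ lie in a tile, so $z\in\li^*\Sigma^*\re^*$.
Neither $\li^k$ nor $\re^k$ is a tile, so $z=\li^{k-1}w\re^{k-1}$ with
$w\in\Lang(T)$.

An occurrence of $\tiled(x\ell y)$ in $\btiled(w)$ is an occurrence of
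$x\ell y$ in $z$. There $\ell$ has at least $k-1$ symbols on each side,
so it lies within $w$. By \eqref{eq:tile}, the tiled step leads to
$\btiled(w')$, where $w\to w'$ by the rule $\ell\to r$.
Repeating this gives a bad derivation from $w$.
\end{proof}

Trimness is not assumed in \cite[Theorems~5.11 and~5.13]{GHW20}, but the
converse can fail without it.

\begin{example}
Let $k=2$, $T=\{aa\}$, $R=\{a\to a\}$ and $S=\emptyset$.
Then $\Lang(T)$ is empty, so it is closed and $R$ terminates on it.
Yet $\btiled_T(R)$ contains the rule $[aa,aa]\to[aa,aa]$.
\end{example}

For global termination, no such hypothesis is needed.

\begin{corollary}
Let $R$ and $S$ be arbitrary. Suppose that $\Lang(T)$ contains
$\rhs(R\cup S)$ and has the four properties of Corollary~\ref{cor:roc} for
$R\cup S$. Then $\SN(R/S)$ holds if and only if
$\SN(\btiled_T(R)/\btiled_T(S))$ holds.
\end{corollary}
\begin{proof}
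The language $\Lang(T)$ is closed under rewriting and contains
$\ROC'(R\cup S)$. So ``if'' follows from Theorems~\ref{thm:tile}
and~\ref{thm:rel}. For ``only if'', apply Theorem~\ref{thm:tile} to the set of
all tiles. It is trim, its language is $\Sigma^*$, and its tiled systems
contain those for $T$.
\end{proof}

\section{Conclusion}

The left-recursive characterisation of overlap closures follows from two
facts: rules fuse, and fusion is preserved when closures are overlapped.
The proof also shows where empty right-hand sides matter, namely in clause
(C3$'$) at an end of the string. They change the characterisation, but not
the termination method that is built on it.

We used that a string has just two ends, so that at most two blocks stick out
of a redex. We leave open which form the argument takes for term rewriting.

\begin{thebibliography}{THLW26}

\bibitem[Der81]{Der81}
N.~Dershowitz.
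Termination of linear rewriting systems.
In \emph{ICALP 1981}, LNCS 115. Springer, 1981.

\bibitem[EVW10]{EVW10}
J.~Endrullis, R.~de~Vrijer, and J.~Waldmann.
Local termination: theory and practice.
\emph{Logical Methods in Computer Science}, 6(3), 2010.

\bibitem[GHW20]{GHW20}
A.~Geser, D.~Hofbauer, and J.~Waldmann.
Sparse tiling through overlap closures for termination of string rewriting.
arXiv:2003.01696, 2020.
Preliminary version in \emph{FSCD 2019}, LIPIcs 131, 21:1--21:21.
Statement numbers refer to the arXiv version.

\bibitem[GKM83]{GKM83}
J.~V. Guttag, D.~Kapur, and D.~R. Musser.
On proving uniform termination and restricted termination of rewriting
systems.
\emph{SIAM Journal on Computing}, 12(1):189--214, 1983.

\bibitem[GZ99]{GZ99}
A.~Geser and H.~Zantema.
Non-looping string rewriting.
\emph{RAIRO Theoretical Informatics and Applications}, 33(3):279--301, 1999.

\bibitem[Her94]{Her94}
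M.~Hermann.
\emph{Divergence des syst\`emes de r\'e\'ecriture et sch\'ematisation des
ensembles infinis de termes}.
Habilitation, Nancy, 1994. Corollaire~2.16, as quoted in~\cite{GHW20}.

\bibitem[THLW26]{THLW26}
R.~Thiemann, D.~Hofbauer, U.~Le~Huitouze, and J.~Waldmann.
New and formalized proofs for right-forward closures and core matrix
interpretations.
In \emph{FSCD 2026}, LIPIcs 378, article 32, 2026.

\bibitem[Zan95]{Zan95}
H.~Zantema.
Termination of term rewriting by semantic labelling.
\emph{Fundamenta Informaticae}, 24:89--105, 1995.

\end{thebibliography}
\end{document}
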